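\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\FK}{{\mathcal F}_K}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\ov}{\overline}
\newcommand{\gp}{{\rm gp}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\TR}{{\rm TR}}
\DeclareMathOperator{\Spec}{Spec}
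\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Higher K-theory of singular toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the higher K-theory of an arbitrary toric stack, singular or not,
over a regular ring, in terms of two spectra built from its fan.
The first spectrum gives the homotopy K-theory. The second accounts for the
singularities. Over a perfect field of positive characteristic, we show that the
contribution of the singularities is the cone of one explicit map between two
cyclic homology complexes with Witt vector coefficients.
As an application, we describe the K-theory of weighted projective
schemes in every characteristic and over the integers.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
A toric variety is given by a finite amount of combinatorial data, and one
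expects its K-theory to be expressible through these data and the invariants of
the base ring. For smooth varieties, this expectation has largely been met.
Vezzosi and Vistoli \cite{VV} computed the higher equivariant K-theory of smooth
toric varieties, and Borisov and Horja \cite{BH} computed the Grothendieck ring
of smooth toric Deligne-Mumford stacks. In \cite{JK}, Joshua and Krishna
constructed a spectral sequence for the G-theory of all toric stacks in the sense
of Geraschenko and Satriano \cite{GS}. They deduced from it the higher K-theory
of many smooth toric stacks.

The arguments of \cite{JK} use the localization sequence and homotopy
invariance for coherent sheaves. For this reason, they do not apply to the
K-theory of singular toric stacks, which can be very large \cite{Gu1}.
The problem is left open in \cite[\S~5.2]{JK} even for the weighted projective
schemes.

For toric varieties in characteristic zero, it was solved by
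Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW1}, who expressed the
K-theory through homotopy K-theory, cyclic homology and differential forms.
Massey \cite{Massey} applied their work to weighted projective schemes.
In positive and mixed characteristic, the general results known to us are
qualitative. The main one is that the difference between K-theory and homotopy
K-theory vanishes in the limit over dilations \cite{CHWW2, CHWW4}, as
Gubeladze had conjectured and proved in characteristic zero \cite{Gu2}.
See also \cite{HH} for a recent characterization of smooth toric varieties
by $K_2$-regularity.

The purpose of this paper is to give a formula for the K-theory of every
toric stack over every regular ring. We make no assumption on the singularities,
on the support of the fan, on the stabilizers or on the characteristic.
Over a perfect field, the contribution of the singularities is given by
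ordinary homological algebra.

\subsection{Overview of the main results}
Throughout, $R$ is a commutative regular noetherian ring of finite dimension.
We fix dual lattices $M$ and $N$, a fan $\Delta$ in $N_\R$, a finitely generated
abelian group $\Gamma$ and a homomorphism $\phi: M \to \Gamma$.
Let $X$ be the toric scheme of $\Delta$ over $\Z$. The diagonalizable group
$G = \Spec \Z[\Gamma]$ acts on $X$ through $\phi$. We call $\fX = [X/G]$ a
{\sl toric stack} and denote its base change to $R$ by $\fX_R$.

We write $K$ for the non-connective K-theory of perfect complexes and $KH$ for
homotopy K-theory. If $X$ is quasi-projective, the groups $K_i(\fX_R)$ for
$i \ge 0$ are Quillen's K-groups of vector bundles.
As in \cite{CHWW1}, we let $\FK$ denote the fiber of $K \to KH$.
All limits and colimits of spectra are homotopy limits and colimits.
For a spectrum $Q$ with an action of the circle, $H^{S^1}_*(Q)$ denotes the
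homology of $Q_{hS^1}$, and $p^*Q$ denotes $Q$ with $z \in S^1$ acting as $z^p$.

We shall attach to $\fX$ two spectra which do not depend on $R$.
Both are finite limits of suspension spectra, indexed by the cones of $\Delta$.
The spectrum $\bP(\fX)$ is built from the units on the affine charts
(Definition~\ref{defn:P}). If $G$ is trivial, it is
$\lim_{\sigma} \Sigma^\infty_+ K(\sigma^\perp \cap M, 1)$.
The spectrum $\bD(\fX)$ is built from explicit cyclic sets
(Definition~\ref{defn:D}), and it vanishes if $X$ is smooth.
It has an $S^1$-action, a decomposition $\bD = \bigvee_{d \ge 1} \bD^{(d)}$ and,
for each prime $p$, an equivariant map $\psi: p^*\bD \to \bD$, obtained by
repeating a cyclic word $p$ times. These maps make it a cyclotomic spectrum.

\begin{thm}\label{thm:main-1}
For every toric stack $\fX$, the map $K(\fX_R) \to KH(\fX_R)$ has a section, so
that $K(\fX_R) \simeq KH(\fX_R) \vee \FK(\fX_R)$. There are equivalences
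\begin{equation}\label{eqn:main-1}
\begin{aligned}
KH(\fX_R) &\simeq K(R) \wedge \bP(\fX), \\
\FK(\fX_R) &\simeq \Sigma^{-1}\TC\left(\THH(R) \wedge \bD(\fX)\right).
\end{aligned}
\end{equation}
Moreover, $\FK(\fX_R)$ is the limit of a tower with layers
$(\THH(R) \wedge \bD^{(d)})_{hS^1}$, $d \ge 1$, whose connectivity tends to
infinity with $d$.
\end{thm}

If $R$ contains $\Q$, the tower splits (Corollary~\ref{cor:split}) and we obtain
a version for stacks of the description in \cite{CHWW1}.
In positive and mixed characteristic, one has to know how the layers fit
together. Our second result answers this at every prime.
Let $\TR(R)$ denote the $p$-typical topological restriction homology of $R$,
and let $V$ be its Verschiebung.

\begin{thm}\label{thm:main-2}
Let $\fX$ be a toric stack, let $\bD = \bD(\fX)$ and let $p$ be a prime.
After $p$-completion, there is a cofiber sequence
\begin{equation}\label{eqn:main-2}
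(\TR(R) \wedge p^*\bD)_{hS^1} \xrightarrow{V - \psi}
(\TR(R) \wedge \bD)_{hS^1} \to \FK(\fX_R).
\end{equation}
If $k$ is a perfect field of characteristic $p$ with ring of Witt vectors $W$,
then there is, without any completion, a long exact sequence
\begin{multline}\label{eqn:main-2*}
\cdots \to H^{S^1}_i(p^*\bD; W) \xrightarrow{V\pi - \psi} H^{S^1}_i(\bD; W)
\to \pi_i\FK(\fX_k) \\
\to H^{S^1}_{i-1}(p^*\bD; W) \to \cdots .
\end{multline}
Here $V$ is the Verschiebung of $W$ and
$\pi: (p^*\bD)_{hS^1} \to \bD_{hS^1}$ is the canonical projection.
\end{thm}

The homology groups in \eqref{eqn:main-2*} and the map between them come from
chain complexes and chain maps written down directly from the fan
(Remark~\ref{remk:explicit}). We do not evaluate these groups in closed form.
They depend on the full Hochschild homology of the singularities, just as the
answer in characteristic zero does.

Our last result concerns the question of Joshua and Krishna.

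\begin{thm}\label{thm:main-3}
Let $\P = \P(q_0, \dots, q_n)$ be the weighted projective scheme over $\Z$ with
arbitrary positive weights. Then
\[
K_i(\P_R) \cong K_i(R)^{\oplus (n+1)} \oplus \pi_i\FK(\P_R)
\]
for all $i \in \Z$, where the last summand is given by
Theorems~\ref{thm:main-1} and~\ref{thm:main-2}. The group $H^{S^1}_i(\bD(\P))$
is the part of non-zero torus weight in the cyclic homology
$HC_{i-1}(\P/\Z)$, and it is finitely generated. If $h_i$ is its rank, then
the following hold.
\begin{enumerate}
\item
The group $\pi_i\FK(\P)$ is finitely generated of rank $h_i$.
\item
If $k$ is a finite field of characteristic $p$, then $\pi_i\FK(\P_k)$ is a
finite $p$-group.
\item
For each $i$, if $p$ is large enough and $k$ is perfect of characteristic $p$,
then $\pi_i\FK(\P_k) \cong k^{h_i + h_{i-2} + h_{i-4} + \cdots}$.
\end{enumerate}
\end{thm}

The homotopy K-theory of $\P_R$ was computed with rational coefficients in
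\cite{Massey}. The assertions about $\FK$ hold for every complete
toric scheme (Corollary~\ref{cor:complete}).

Several ideas in the proofs come from earlier work. The comparison of K-theory
with $\TC$ by descent along toric blow-ups is due to Corti\~nas, Haesemeyer,
Walker and Weibel \cite{CHWW2, CHWW3}. Our cyclic set $\ov{B}(A)$ is a
version for stacks of a construction in \cite{CHWW2}. The weight decomposition
of $\THH$ of a monoid algebra is the method of Hesselholt and Madsen \cite{HM};
see also \cite{Speirs}. The proof of Theorem~\ref{thm:main-2} uses the Cartier
modules of Antieau and Nikolaus \cite{AN}. It was suggested by the cofiber
sequence $\Z_{hC_p} \to \Z \to \THH({\mathbb F}_p)$ of \cite{AMMN} and by the
computation of $\TC$ of spherical group rings in \cite{BHM}.

\vskip .3cm

The paper is organized as follows. In \S~\ref{section:Review}, we recall the
descent properties that we need and compute the homotopy K-theory.
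The spectrum $\bD(\fX)$ is constructed in \S~\ref{section:Cyclic}.
We prove Theorem~\ref{thm:main-1} in \S~\ref{section:Gen} and
Theorem~\ref{thm:main-2} in \S~\ref{section:V}. The last section treats
complete fans and weighted projective schemes.

\section{Toric monoids and homotopy K-theory}\label{section:Review}
In this section, we fix our notation for affine toric stacks and prove the
part of Theorem~\ref{thm:main-1} which concerns $KH$.

\subsection{Toric monoids}
A {\sl toric monoid} is a monoid $A = C \cap M$, where $C \subseteq M_\R$ is a
rational polyhedral cone. We do not require $C$ to be of full dimension or
strongly convex. The {\sl faces} of $A$ are its intersections with the faces of
$C$, and $\Int A$ is its intersection with the relative interior of $C$.
Thus $A$ is the disjoint union of the sets $\Int F$, where $F$ runs over
its faces. The smallest face is the group of units $A^\times$.
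We call $A$ {\sl smooth} if $A \cong \Z^a \times \N^b$.
Faces of smooth monoids are smooth. For a cone $\sigma \subseteq N_\R$,
we put $A_\sigma = \sigma^\vee \cap M$.

\begin{defn}\label{defn:A}
Let $\sA$ be the category whose objects are the toric monoids, and in which a
morphism $A \to A'$ is a face $F$ of $A$ that is contained in $A'$.
Morphisms are composed by intersecting the faces.
\end{defn}

Such a morphism induces the ring homomorphism $R[A] \to R[A']$ which keeps the
monomials in $F$ and kills the others. In particular, $\sA$ contains all
inclusions $A \subseteq A'$, as well as the {\sl projection} of $A$ onto each of
its faces.

Put $\fU(A) = [\Spec R[A]/G]$. Let $\sC(A)$ be the category with object set
$\Gamma$, in which a morphism $\gamma \to \gamma'$ is an element $a \in A$ with
$\gamma + \phi(a) = \gamma'$. Quasi-coherent sheaves on $\fU(A)$ are
$\Gamma$-graded $R[A]$-modules, and the shifts of $R[A]$ are projective
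generators. Hence the perfect complexes on $\fU(A)$ are the perfect modules over
the linear category $R[\sC(A)]$, naturally in $A \in \sA$.

\subsection{Descent}\label{subsection:Descent}
Let $K^{\inf}$ be the fiber of the cyclotomic trace from $K$ to integral $\TC$
\cite{DGM, NS}. We use the following facts about the stacks $[Y/G]$, where $Y$
is a separated $G$-scheme of finite type over $R$. These stacks have affine
diagonal and stabilizers of multiplicative type.
\begin{enumerate}
\item[(K1)]
The theories $K$, $KH$, $\TC$ and $K^{\inf}$ satisfy Zariski descent
\cite{HK, BKRS}.
\item[(K2)]
Let $f: Y' \to Y$ be an equivariant projective morphism which is an isomorphism
outside an invariant closed subscheme $Z \subseteq Y$. Let $Z' \subseteq f^{-1}(Z)$
be an invariant closed subscheme with the same support as $f^{-1}(Z)$.
Then $KH$ and $K^{\inf}$ take the square formed by the quotient stacks of
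$Z', Z, Y'$ and $Y$ to a cartesian square. This is proved in \cite{HK} for $KH$,
and in \cite{ES}, using \cite{BKRS}, for $K^{\inf}$.
It applies in particular to a union of two invariant closed subschemes.
\item[(K3)]
The theory $KH$ is ${\mathbb A}^1$-invariant, and it agrees with $K$ if $Y$ is
regular \cite{Thomason, HK}.
\end{enumerate}
By (K1), the value of any of these theories on $\fX_R$ is the limit of its values
on the charts $\fU(A_\sigma)$, taken over $\sigma \in \Delta^{\rm op}$.

\subsection{Homotopy K-theory}
\begin{defn}\label{defn:P}
We put $\bP(\fX) = \lim_{\sigma \in \Delta^{\rm op}}
\Sigma^\infty_+ |\sC(A_\sigma^\times)|$, where $|\sC|$ denotes the classifying
space of a category $\sC$.
\end{defn}

\begin{prop}\label{prop:KH}
There is a map $K(R) \wedge \bP(\fX) \to K(\fX_R)$ whose composite with
$K(\fX_R) \to KH(\fX_R)$ is an equivalence.
\end{prop}
\begin{proof}
For $\sigma \in \Delta$, consider the maps
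\[
K(R) \wedge \Sigma^\infty_+|\sC(A_\sigma^\times)| \to K(\fU(A_\sigma^\times))
\to K(\fU(A_\sigma)) \to KH(\fU(A_\sigma)),
\]
the first of which is the assembly map. They are natural in $\sigma$.
Each component of the groupoid $\sC(A_\sigma^\times)$ is equivalent to the free
abelian group $A_\sigma^\times \cap \ker \phi$. Since $R$ is regular, the assembly
map is an equivalence by the fundamental theorem of K-theory.

Choose $v \in N$ in the relative interior of $\sigma$. The homomorphism
$x^a \mapsto t^{\langle a, v\rangle}x^a$ is an equivariant homotopy between the
identity of $R[A_\sigma]$ and its retraction onto $R[A_\sigma^\times]$.
By (K3), the composite of the last two maps is therefore an equivalence.
We conclude by taking the limit over the finite poset $\Delta^{\rm op}$.
\end{proof}

\section{The cyclic nerves of a toric stack}\label{section:Cyclic}
We now construct the spectrum $\bD(\fX)$ and establish its basic properties.

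\subsection{The construction}
Let $B(A)$ be the cyclic nerve of $\sC(A)$. We do not distinguish a cyclic set
from its realization, which is an $S^1$-space. A $q$-simplex of $B(A)$ is a tuple
\[
(\gamma; a_0, \dots, a_q) \in \Gamma \times A^{q+1} \quad {\rm with} \quad
\phi(a_0 + \cdots + a_q) = 0.
\]
Its {\sl weight} is $m = a_0 + \cdots + a_q$. The simplices of weight $m$ form a
cyclic subset $B(A)_m$. Suppose that $m \in \Int F$ for a face $F$ of $A$.
Then all the $a_i$ lie in $F$, so that $B(A)_m = B(F)_m$. We put
\[
\ov{B}(A)_m = B(F^{\gp})_m, \qquad
\ov{B}(A) = \coprod_{m \in A} \ov{B}(A)_m, \qquad
D(A) = \ov{B}(A)_+/B(A)_+ .
\]

The pointed spaces $B(A)_+$, $\ov{B}(A)_+$ and $D(A)$ are functors on $\sA$.
The morphism given by a face $F$ acts as an inclusion on the simplices with weight
in $F$, and it sends the other simplices to the base point.

Repeating the word $(a_0, \dots, a_q)$ $p$ times maps each of these cyclic sets
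to the $C_p$-fixed points of its $p$-fold edgewise subdivision \cite{BHM}.
We obtain natural $S^1$-maps $\psi: p^*B(A) \to B(A)$, and similarly for $\ov{B}$
and $D$. They multiply weights by $p$. On a suspension spectrum $Q$ of this kind,
$\psi$ is adjoint to a map $Q \to Q^{hC_p}$, and the composites
$Q \to Q^{hC_p} \to Q^{tC_p}$ define a cyclotomic structure.
Here and below, we identify $S^1/C_p$ with $S^1$ by the $p$-th power map.

With this structure, there is an equivalence of cyclotomic spectra
\begin{equation}\label{eqn:THH}
\THH(\fU(A)) \simeq \THH(R[\sC(A)]) \simeq \THH(R) \wedge B(A)_+,
\end{equation}
natural in $A \in \sA$. The first equivalence is Morita invariance.
The second is \cite[Theorem~7.1]{HM} (see also \cite[Lemma~IV.3.1]{NS}).
It is stated there for pointed monoids, and the same simplex-wise
identification applies to categories enriched in pointed sets.

For $m \neq 0$, let $d(m)$ be the largest integer $d$ such that $m \in dM$.
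Note that $D(A)$ is a point in weight zero, because $0 \in \Int A^\times$.

\begin{defn}\label{defn:D}
We put $\bD = \bD(\fX) = \lim_{\sigma \in \Delta^{\rm op}} \Sigma^\infty D(A_\sigma)$.
We let $\bD_m$ be its summand of weight $m$, and we let $\bD^{(d)}$ be the
wedge of the $\bD_m$ with $d(m) = d$.
\end{defn}

Thus $\bD = \bigvee_{d \ge 1}\bD^{(d)}$, and $\psi$ maps $p^*\bD^{(d)}$ to
$\bD^{(pd)}$. Since $\Delta$ is finite, $\bD$ is bounded below.

\subsection{Connectivity and isotropy}
The homology of $B(A)$ has the following description.
Let $\Lambda_A = \Z[\Gamma \times A]$, graded by $M$ so that $(\gamma, a)$ has
weight $a$. We regard it as an algebra over $\Z[A \times A]$ through
$(a, b) \mapsto (-\phi(a), a + b)$, and hence as a bimodule over $\Z[A]$.
For $m \in \ker \phi$, the chain complex of $B(A)_m$ is the weight $m$ part of the
Hochschild complex of this bimodule. Therefore
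\begin{equation}\label{eqn:Tor}
H_q(B(A)_m) = {\rm Tor}_q^{\Z[A \times A]}(\Z[A], \Lambda_A)_m .
\end{equation}
The Tor group is a finitely generated $\Lambda_A$-module, and its formation
commutes with inverting elements of $A$.

\begin{lem}\label{lem:conn}
If $A$ is smooth, then $\Sigma^\infty D(A) \simeq 0$.
For every $\fX$, the connectivity of $\bD^{(d)}$ tends to infinity with $d$.
\end{lem}
\begin{proof}
Let $F$ be a toric monoid and let $m \in \Int F \cap \ker \phi$.
Choose a resolution of $\Z[F]$ by finitely generated free $\Z[F \times F]$-modules,
graded by $F^{\gp}$. Tensoring it with $\Lambda_F$ gives a complex $C$ of graded
free $\Lambda_F$-modules. By \eqref{eqn:Tor}, the inclusion
$B(F)_m \subseteq B(F^{\gp})_m$ is modelled on homology by the map
$C_m \to C[F^{-1}]_m$. On a free module with a generator of weight $b$, this map
is bijective as soon as $m - b \in F$.

If $F$ is smooth, we take the Koszul resolution. The weights $b$ are then sums of
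distinct basis elements of $F \cong \Z^a \times \N^c$, and $m - b \in F$ for
every $m \in \Int F$. This proves the first assertion.

In general, $m/d(m)$ belongs to $\Int F$. Hence every integral linear form
defining a facet of $F$ takes a value $\ge d(m)$ on $m$. Only finitely many
weights $b$ occur in the degrees below a given bound, and $m - b \in F$ for all
of them once $d(m)$ is large enough. The second assertion follows, since the
monoids $A_\sigma$ have finitely many faces in total and $\bD$ is a finite limit.
\end{proof}

\begin{lem}\label{lem:induced}
The $S^1$-spectrum $\bD^{(d)}$ is induced from a bounded below spectrum with an
action of $C_d$.
\end{lem}
\begin{proof}
Let $d(m) = d$ and choose $v \in N$ with $\langle m, v\rangle = d$.
Pairing with $v$ maps $B(M)_m$ to the weight $d$ part of the cyclic nerve of the
group $\Z$. As a space with $S^1$-action, the latter is equivalent to the space
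of loops of degree $d$ on a circle, and so to $S^1/C_d$. Thus the whole diagram of
the spaces $B(A_\sigma)_m \subseteq \ov{B}(A_\sigma)_m$ lies over $S^1/C_d$.
It is therefore induced from the diagram of homotopy fibers.
Induction commutes with cofibers, finite limits and wedges of spectra.
\end{proof}

\begin{remk}\label{remk:explicit}
For a cyclic set $S$, the group $H^{S^1}_*(S)$ is the cyclic homology of $\Z[S]$,
that is, the homology of Connes' cyclic category with coefficients in $\Z[S]$.
Likewise, $H^{S^1}_*(p^*S)$ is the homology of its $p$-fold version
\cite[Appendix~B]{NS}, with coefficients pulled back along the projection to the
cyclic category. This projection induces the map $\pi$ in \eqref{eqn:main-2*}.
Edgewise subdivision and repetition of words induce $\psi$.
The homology groups in \eqref{eqn:main-2*} are obtained by taking the
\v{C}ech complex of these chain complexes over the charts of $X$.
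\end{remk}

\section{K-theory of general toric stacks}\label{section:Gen}
This section contains the proof of Theorem~\ref{thm:main-1}.
The functors $\FK(\fU(A))$ and $\TC(\THH(R) \wedge D(A))$ both vanish on smooth
monoids, but there is no evident map between them. We compare them by cutting
them into the pieces which belong to the interiors of the faces.
These pieces can be resolved simultaneously for all charts.

\subsection{Decomposition along the faces}
We write $A \preceq A'$ if $\Int A \subseteq \Int A'$. Equivalently, $A$ is
contained in $A'$ but in no proper face of $A'$. Let $\sA^\circ$ be the resulting
poset, regarded as a subcategory of $\sA$. For a functor $E$ from $\sA$ to
spectra, put
\[
E^\circ(A) = \fib\Big(E(A) \to \lim_{F \subsetneq A} E(F)\Big),
\]
where the limit is taken over the proper faces and the projections between them.

Let $\sJ$ be the finite set of all faces of the monoids $A_\sigma$,
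$\sigma \in \Delta$. We write $\sJ^\circ$ for $\sJ$ ordered by $\preceq$, and
$\sJ^{\subseteq}$ for $\sJ$ ordered by inclusion.

\begin{lem}\label{lem:faces}
The spectra $E^\circ(A)$ form a functor on $\sA^\circ$, and $E^\circ \to E$ is
natural on $\sA^\circ$. This map exhibits $E|_{\sJ^{\subseteq}}$ as the left Kan
extension of $E^\circ|_{\sJ^\circ}$.
\end{lem}
\begin{proof}
Let $\partial_A$ be the full subcategory of the under category $A/\sA$ consisting
of the morphisms given by proper faces of $A$. Each such morphism factors
universally through the projection onto that face. Hence the limit in the
definition of $E^\circ(A)$ is the limit of $E$ over $\partial_A$.
If $A \preceq A'$, then a proper face of $A'$ meets $A$ in a proper face.
So precomposition maps $\partial_{A'}$ to $\partial_A$.
This proves the first assertion.

Let $A \in \sJ$. The poset of all $A' \in \sJ^\circ$ contained in $A$ has one
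component for each face $F$ of $A$, and $F$ is the largest element of that
component. It remains to show that the map
\[
\bigvee_{F} E^\circ(F) \to E(A)
\]
induced by the inclusions of the faces is an equivalence.

For a set $S$ of faces of $A$ which is closed under passing to smaller faces, put
$E_S = \lim_{F \in S}E(F)$. We show by induction on $S$ that the composite
$\bigvee_{F \in S}E^\circ(F) \to E(A) \to E_S$ is an equivalence.
Let $F$ be maximal in $S$ and let $S' = S \setminus \{F\}$.
The fiber of $E_S \to E_{S'}$ is $E^\circ(F)$. For $F' \in S'$, the composite
$F \subseteq A \to F'$ belongs to $\partial_F$. This gives a null-homotopy of
$E^\circ(F) \to E_{S'}$, which restricts to the tautological one on the proper
faces of $F$. The induced map from $E^\circ(F)$ to the fiber of $E_S \to E_{S'}$
is therefore the identity, and the induction step follows.
When $S$ consists of all faces, we have $E_S = E(A)$.
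\end{proof}

\subsection{Simultaneous resolutions}
Let $A$ be a toric monoid and let $A^\vee \subseteq N_\R$ be its dual cone.
A {\sl resolution} of $A$ is a subdivision $\Sigma$ of $A^\vee$ which is the
preimage of a smooth projective subdivision of the strongly convex cone
$A^\vee/A^\perp$. For $\tau \in \Sigma$, the monoid $A_\tau$ is smooth and
generates the same group as $A$. In particular, $A \preceq A_\tau$.

We choose a resolution $\Sigma_A$ of each $A \in \sJ$ so that, whenever
$A \preceq A'$, every cone of $\Sigma_{A'}$ is contained in a cone of $\Sigma_A$.
This is possible by induction on the finite poset $\sJ^\circ$.
Indeed, each $\Sigma_A$ with $A \prec A'$ cuts out a subdivision of
$A'^\vee \subseteq A^\vee$ whose cones contain $A'^\perp$, and finitely many
subdivisions have a common smooth projective refinement.

For $A \in \sJ$, let $U_A \subseteq \sA^\circ$ consist of all $A' \succeq A$ such
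that $A'^\vee$ lies in a cone of $\Sigma_A$. By our choice, $U_A$ decreases as $A$
increases in $\sJ^\circ$. We can therefore define a functor on $\sJ^\circ$ by
\[
\delta E(A) = \fib\Big(E^\circ(A) \to \lim_{U_A} E^\circ\Big).
\]
The construction $E \mapsto \delta E$ preserves fiber sequences.

For $A' \in U_A$ and $\tau \in \Sigma_A$, the relation $A_\tau \preceq A'$ holds
if and only if $A'^\vee \subseteq \tau$. There is a smallest such cone $\tau$.
It follows by cofinality that
\begin{equation}\label{eqn:delta}
\delta E(A) \simeq \fib\Big(E^\circ(A) \to
\lim_{\tau \in \Sigma_A^{\rm op}} E^\circ(A_\tau)\Big).
\end{equation}
In particular,
\begin{equation}\label{eqn:delta-smooth}
\delta E \simeq E^\circ|_{\sJ^\circ} \quad
\mbox{if $E$ vanishes on all smooth monoids.}
\end{equation}

We need the following elementary fact about fans.

\begin{lem}\label{lem:fan}
Let $\Sigma$ be a fan, let $m$ be a linear form on its ambient space and let $Q$
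be a spectrum. Consider the subdiagram of the constant diagram $Q$ on
$\Sigma^{\rm op}$ which has the value $Q$ at $\tau$ if $m > 0$ on
$\tau \setminus \{0\}$, and the value $0$ otherwise. Put
$S = \{v \in |\Sigma| \setminus \{0\} : \langle m, v\rangle \le 0\}$.
The limit of this diagram is $Q$ if $S$ is empty, and it is $0$ if $S$ is
contractible.
\end{lem}
\begin{proof}
Let $\Sigma'$ be the poset of cones which meet $S$. The quotient of the constant
diagram by our subdiagram is the right Kan extension of the constant diagram on
$\Sigma'^{\rm op}$. So the limit is the spectrum of $Q$-valued cochains of the pair
of posets $(\Sigma, \Sigma')$. The poset $\Sigma$ has a smallest element and is
contractible. The sets $S \cap \tau$ for $\tau \in \Sigma'$ are convex, and $S$ is
obtained by successively attaching them along the sets $S \cap \partial\tau$.
Thus $S$ is their homotopy colimit, which is equivalent to the nerve of
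$\Sigma'$.
\end{proof}

\begin{prop}\label{prop:delta}
We have $\delta E \simeq 0$ if $E(A)$ is one of the following:
\[
KH(\fU(A)), \qquad K^{\inf}(\fU(A)), \qquad
\TC\left(\THH(R) \wedge \ov{B}(A)_+\right).
\]
\end{prop}
\begin{proof}
Consider the first two functors. Let $\partial\fU(A) \subseteq \fU(A)$ be the
closed substack defined by the monomials in $\Int A$. It is the union of the
stacks $\fU(F)$ for the proper faces $F$. Adding these faces one at a time and
using (K2), we get $E(\partial\fU(A)) \simeq \lim_{F \subsetneq A}E(F)$.
Hence $E^\circ(A)$ is the relative theory of the pair
$(\fU(A), \partial\fU(A))$, naturally in $A \in \sA^\circ$.

By (K1), the limit in \eqref{eqn:delta} is the relative theory of
$(\fU', \partial\fU')$, where $\fU'$ is the toric stack of $\Sigma_A$ and
$\partial\fU'$ is its toric boundary. The morphism $\fU' \to \fU(A)$ is projective.
It is an isomorphism outside $\partial\fU(A)$, whose preimage has support
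$\partial\fU'$. So $\delta E(A) \simeq 0$ by (K2).

The third functor is obtained from $\Sigma^\infty_+\ov{B}$ by applying an exact
functor of cyclotomic spectra. Since \eqref{eqn:delta} involves only finite
limits, it suffices to treat $E = \Sigma^\infty_+\ov{B}$. In this case,
$E^\circ(A)$ is the wedge of the summands with weight in $\Int A$.

Fix a weight $m \in A^{\gp}$ and put $Q = \Sigma^\infty_+B(A^{\gp})_m$.
The weight $m$ part of $E^\circ(A_\tau)$ is $Q$ if $m \in \Int A_\tau$, and is
zero otherwise. This is the diagram of Lemma~\ref{lem:fan} for the fan
$\Sigma_A/A^\perp$. The set $S$ is convex, because $A^\vee/A^\perp$ is strongly
convex. It is empty exactly when $m \in \Int A$. So the limit agrees with the
weight $m$ part of $E^\circ(A)$ in both cases.
\end{proof}

\vskip .3cm

\noindent{\bf Proof of Theorem~\ref{thm:main-1}:}
The assertions about $KH$ and the section are Proposition~\ref{prop:KH}.
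We regard $\FK$, $K$ and $\TC$ as functors on $\sA$ by evaluating them on
$\fU(A)$, and we put
\[
E(A) = \Sigma^{-1}\TC(\THH(R) \wedge D(A)).
\]
By \eqref{eqn:THH}, there are natural maps
\[
\FK \to K \to \TC \leftarrow E.
\]
Up to a shift, their cofibers are the three functors of
Proposition~\ref{prop:delta}. Hence $\delta\FK \simeq \delta E$.

The functors $\FK$ and $E$ vanish on smooth monoids, by (K3) and
Lemma~\ref{lem:conn}. Thus \eqref{eqn:delta-smooth} gives an equivalence
$\FK^\circ \simeq E^\circ$ of functors on $\sJ^\circ$. By Lemma~\ref{lem:faces}, it
induces an equivalence $\FK \simeq E$ of functors on $\sJ^{\subseteq}$.
Taking the limit over the monoids $A_\sigma$, we obtain \eqref{eqn:main-1}.

It remains to construct the tower. Put $Y = \THH(R) \wedge \bD$ and
$Y^{(d)} = \THH(R) \wedge \bD^{(d)}$. The quotients
$Y_{\le d} = Y/\bigvee_{e > d}Y^{(e)}$ form a tower of cyclotomic spectra.
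Its layers are the spectra $Y^{(d)}$, with all Frobenius maps equal to zero.
By Lemma~\ref{lem:conn}, the connectivity of $Y \to Y_{\le d}$ tends to infinity.
Hence homotopy orbits, homotopy fixed points and Tate constructions commute with
the limit of this tower, and $\TC(Y) \simeq \lim_d \TC(Y_{\le d})$.

By \cite[Corollary~1.5]{NS}, $\TC(Y^{(d)})$ is the fiber of the canonical map from
$(Y^{(d)})^{hS^1}$ to the profinite completion of $(Y^{(d)})^{tS^1}$.
By Lemma~\ref{lem:induced}, $Y^{(d)}$ is induced from a bounded below
$C_d$-spectrum $Q$, so that $(Y^{(d)})^{tS^1} \simeq \Sigma Q^{tC_d}$.
Now $Q^{tC_d}$ is the limit of the spectra $(\tau_{\le j}Q)^{tC_d}$
\cite[Lemma~I.2.6]{NS}, whose homotopy groups are killed by a power of $d$.
It is therefore profinitely complete. The norm sequence gives
$\TC(Y^{(d)}) \simeq \Sigma (Y^{(d)})_{hS^1}$, as required.
\hfill$\square$

\subsection{Two cases in which the tower splits}
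\begin{cor}\label{cor:split}
Let $\fX$ be a toric stack and let $i \in \Z$.
\begin{enumerate}
\item
If $R$ contains $\Q$, then
$\pi_i\FK(\fX_R) \cong \bigoplus_{j \ge 0}\Omega^j_{R/\Q} \otimes_\Z H^{S^1}_{i-j}(\bD)$.
\item
There is an integer $p_0$, depending only on $\fX$ and $i$, such that
\[
\pi_i\FK(\fX_k) \cong \bigoplus_{j \ge 0} H^{S^1}_{i-2j}(\bD; k)
\]
for every perfect field $k$ of characteristic $p \ge p_0$.
\end{enumerate}
\end{cor}
\begin{proof}
The group $C_d \subset S^1$ acts trivially on the homotopy groups of $\THH(R)$.
If $d$ is invertible in $R$, then $\THH(R) \to \THH(R)_{hC_d}$ is an equivalence,
so that the action on $\THH(R)$ itself is trivial. Lemma~\ref{lem:induced} then gives
\begin{equation}\label{eqn:untwist}
(\THH(R) \wedge \bD^{(d)})_{hS^1} \simeq \THH(R) \wedge (\bD^{(d)})_{hS^1}.
\end{equation}
In case (1), we have $Y^{tC_p} \simeq 0$ for all $p$ in the notation of the
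preceding proof. So the tower splits. We conclude from \eqref{eqn:untwist} and the
isomorphism $\THH_j(R) \cong \Omega^j_{R/\Q}$ for regular $\Q$-algebras.

For (2), choose $p_0$ so that $\bD^{(d)}$ is $(i+2)$-connective for $d \ge p_0$.
We may then replace $Y$ by $Y_{\le p-1}$. The Frobenius of this quotient at $p$ is
zero because $\psi$ multiplies $d$ by $p$, and its Tate constructions at the other
primes vanish. So it is the wedge of its layers. We conclude from
\eqref{eqn:untwist} and B\"okstedt periodicity, which says that $\THH_*(k)$ is a
polynomial ring over $k$ on a class of degree two \cite{HM}.
\end{proof}

\section{A Verschiebung formula}\label{section:V}
We deduce Theorem~\ref{thm:main-2} from a general statement about cyclotomic
spectra. We fix a prime $p$.

\subsection{Topological restriction homology}
Let $Y$ be a bounded below cyclotomic spectrum and let $\TR = \TR(Y)$ be its
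$p$-typical topological restriction homology. By \cite[\S~3]{AN}, $\TR$ is a
bounded below topological Cartier module, and $\TR/V \simeq Y$ as $p$-typical
cyclotomic spectra. This means that there is a map of cofiber sequences of
spectra with $S^1$-action
\begin{equation}\label{eqn:Cartier}
\begin{array}{ccccc}
\TR_{hC_p} & \xrightarrow{\ V\ } & \TR & \longrightarrow & Y \\
\| & & \ \downarrow{\scriptstyle F} & & \downarrow \\
\TR_{hC_p} & \xrightarrow{\rm Nm} & \TR^{hC_p} & \longrightarrow & \TR^{tC_p},
\end{array}
\end{equation}
such that the composite $Y \to \TR^{tC_p} \to Y^{tC_p}$ is the Frobenius of $Y$.

Let $\bD = \bigvee_{d \ge 1}\bD^{(d)}$ be any bounded below spectrum with
$S^1$-action such that the connectivity of $\bD^{(d)}$ tends to infinity.
Assume that we are given equivariant maps $\psi: p^*\bD^{(d)} \to \bD^{(pd)}$.
They define a Frobenius at $p$ as in \S~\ref{section:Cyclic}.
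The projection formula $(\TR \wedge p^*\bD)_{hC_p} \simeq \TR_{hC_p} \wedge \bD$
allows us to define
\[
V: (\TR \wedge p^*\bD)_{hS^1} \simeq (\TR_{hC_p} \wedge \bD)_{hS^1}
\xrightarrow{V \wedge 1} (\TR \wedge \bD)_{hS^1}.
\]
We denote by $\psi$ the map between the same spectra induced by $1 \wedge \psi$.

\begin{thm}\label{thm:V}
After $p$-completion, there is an equivalence
\[
\Sigma^{-1}\TC(Y \wedge \bD) \simeq \cofib\Big((\TR \wedge p^*\bD)_{hS^1}
\xrightarrow{V - \psi} (\TR \wedge \bD)_{hS^1}\Big).
\]
\end{thm}
\begin{proof}
Put $Z = \TR \wedge \bD$ and
$Z' = \TR_{hC_p} \wedge \bD \simeq (\TR \wedge p^*\bD)_{hC_p}$.
We have a cofiber sequence $Z' \to Z \to Y \wedge \bD$.
The Tate orbit lemma \cite[Lemma~I.2.1]{NS} gives $Z'^{tC_p} \simeq 0$, and hence
$Z^{tC_p} \simeq (Y \wedge \bD)^{tC_p}$.
We shall construct two maps $\alpha$ and $\beta$ from the first to the second of
the cofiber sequences
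\begin{equation}\label{eqn:rows}
\begin{array}{ccccc}
Z'^{hS^1} & \to & Z^{hS^1} & \to & (Y \wedge \bD)^{hS^1}, \\[4pt]
(Z_{hC_p})^{hS^1} & \to & (Z^{hC_p})^{hS^1} & \to & (Z^{tC_p})^{hS^1}.
\end{array}
\end{equation}
The two middle terms are canonically identified.

The norm $Z'_{hC_p} \to Z'^{hC_p}$ is an equivalence. By its naturality, the
sequence $Z'^{hC_p} \to Z^{hC_p} \to (Y \wedge \bD)^{hC_p}$ maps to the norm
sequence of $Z$. Let $\alpha$ be the induced map on $S^1$-fixed points.
Then $\alpha_1$ is induced by $(V \wedge 1)_{hC_p} \circ {\rm Nm}^{-1}$, the map
$\alpha_2$ is the identity, and $\alpha_3$ is the canonical map.

To define $\beta$, we smash \eqref{eqn:Cartier} with $\bD$. The norm sequence
of $\TR$, smashed with $\bD$, maps naturally to the norm sequence of
$\TR \wedge p^*\bD$. The latter maps by $1 \wedge \psi$ to the norm sequence of
$Z$. Let $\beta$ be the map induced by this composite on $S^1$-fixed points.
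Then $\beta_1$ is induced by $(1 \wedge \psi)_{hC_p}$. The map $\beta_3$ is induced
by the Frobenius of $Y \wedge \bD$, by the definition of the smash product of
cyclotomic spectra.

After $p$-completion, the fiber of $\alpha_3 - \beta_3$ is $\TC(Y \wedge \bD)$
\cite[\S~II.4]{NS}. The connectivity assumption gives
$Z^{hS^1} \simeq \prod_d (\TR \wedge \bD^{(d)})^{hS^1}$.
The map $\beta_2$ strictly raises the complete filtration of this product by $d$.
Hence $\alpha_2 - \beta_2 = 1 - \beta_2$ is an equivalence.
It follows that
\[
\TC(Y \wedge \bD) \simeq \cofib(\alpha_1 - \beta_1)
\]
after $p$-completion.

Finally, let $Q$ be any bounded below spectrum with $S^1$-action.
By the Tate orbit lemma and \cite[Lemma~II.4.2]{NS}, the $p$-completion of
$(Q_{hC_p})^{tS^1}$ vanishes. So the norm
\[
\Sigma Q_{hS^1} \simeq \Sigma (Q_{hC_p})_{hS^1} \to (Q_{hC_p})^{hS^1}
\]
is a $p$-adic equivalence. We apply this to $Q = \TR \wedge p^*\bD$ and to $Q = Z$.
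It identifies the left hand terms of \eqref{eqn:rows} with
$\Sigma(\TR \wedge p^*\bD)_{hS^1}$ and $\Sigma(\TR \wedge \bD)_{hS^1}$.
The naturality of the norm identifies $\beta_1$ with $\Sigma\psi$.
Its naturality and its transitivity for $C_p \subset S^1$ identify
$\alpha_1$ with $\Sigma V$.
\end{proof}

\vskip .3cm

\noindent{\bf Proof of Theorem~\ref{thm:main-2}:}
By Lemma~\ref{lem:conn}, we can apply Theorem~\ref{thm:V} to $\bD = \bD(\fX)$ and
$Y = \THH(R)$. Together with Theorem~\ref{thm:main-1}, this gives
\eqref{eqn:main-2}.

Now let $R = k$ be perfect of characteristic $p$. Then $\TR(k)$ is the
Eilenberg-MacLane spectrum $HW$, and $V$ induces the Verschiebung on $\pi_0$
\cite[Theorems~3.3 and~5.5]{HM}. Since $HW$ is discrete, its $S^1$-action is
trivial, and an equivariant map to it from a connective spectrum is determined
by its effect on $\pi_0$. Therefore $V: HW_{hC_p} \to HW$ is the canonical
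projection followed by the Verschiebung of $W$. So the first map of
\eqref{eqn:main-2} induces $V\pi - \psi$ on homotopy groups.

It remains to see that $\FK(\fX_k)$ and $\cofib(V - \psi)$ are already
$p$-complete. The first is the limit of a tower with layers
$(\THH(k) \wedge \bD^{(d)})_{hS^1}$. So is the second, because $\psi$ raises $d$
and the cofiber of $V$ is $\THH(k)$. Each homotopy group of a layer is killed by a
power of $p$, and only finitely many layers contribute in each degree.
Thus each homotopy group of either spectrum is killed by a power of $p$.
\hfill$\square$

\section{Complete fans and weighted projective schemes}\label{section:Complete}
When $X$ is complete, the spaces $\ov{B}$ drop out of our formulas.
We prove this first and then turn to Theorem~\ref{thm:main-3}.

\subsection{Complete fans}
\begin{prop}\label{prop:complete}
Assume that $\Delta$ is complete. Then for every $m \neq 0$,
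\[
\bD_m \simeq \Sigma \lim_{\sigma \in \Delta^{\rm op}} \Sigma^\infty_+ B(A_\sigma)_m.
\]
In particular, $H^{S^1}_i(\bD) \cong \bigoplus_{m \neq 0} HC_{i-1}(\fX/\Z)_m$.
If $G$ is finite, then the groups $H_i(\bD)$ are finitely generated.
\end{prop}
\begin{proof}
We have to show that the limit of the diagram
$\sigma \mapsto \Sigma^\infty_+\ov{B}(A_\sigma)_m$ vanishes.
Its value is zero unless $m \in A_\sigma$. In that case,
$\tau = \sigma \cap m^\perp$ is a face of $\sigma$ and the value is
$Q_\tau = \Sigma^\infty_+B(\tau^\perp \cap M)_m$.

We filter the diagram by the dimension of $\tau$. The subquotients are wedges of
diagrams indexed by the cones $\tau \subseteq m^\perp$. The diagram indexed by
$\tau$ has the value $Q_\tau$ at those $\sigma \supseteq \tau$ for which $m > 0$ on
$\sigma \setminus \tau$, and it is zero elsewhere. It is the right Kan extension of
the diagram of Lemma~\ref{lem:fan} on the star of $\tau$. This star is a
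complete fan, and $m$ is a non-zero linear form on its ambient space.
So $S$ is a closed half-space with the origin removed, which is contractible.
Hence all these limits vanish.

The Tor modules in \eqref{eqn:Tor} for the monoids $A_\sigma$ glue to coherent
sheaves on $X \times G$. If $G$ is finite, this scheme is proper over $\Z$, and
so their cohomology groups are finitely generated. The parts of these groups
with weight in $\ker\phi$ form the $E_2$-term of a spectral sequence converging to the
homology of $\lim_\sigma \Sigma^\infty_+B(A_\sigma)$.
This proves the last assertion.
\end{proof}

\begin{cor}\label{cor:complete}
Assume that $\Delta$ is complete and $G$ is finite. Then $H^{S^1}_i(\bD)$ is
finitely generated. If $h_i$ is its rank, the assertions $(1)$, $(2)$ and $(3)$
of Theorem~\ref{thm:main-3} hold with $\fX$ in place of $\P$.
\end{cor}
\begin{proof}
The first statement follows from Proposition~\ref{prop:complete} and the homotopy
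orbit spectral sequence. The groups $\THH_j(\Z)$ are finite for $j > 0$.
Hence the layers in Theorem~\ref{thm:main-1} for $R = \Z$ have finitely generated
homotopy groups, and they map by rational equivalences to the layers for $R = \Q$.
Now (1) follows from Corollary~\ref{cor:split}(1).

If $k$ is finite, the homotopy groups of the layers are finite $p$-groups,
which gives (2). Finally, the groups $H^{S^1}_j(\bD)$ for $j \le i$ have no
$p$-torsion if $p$ is large. So (3) follows from Corollary~\ref{cor:split}(2).
\end{proof}

\subsection{K-theory of weighted projective schemes}
Let $\P = {\rm Proj}\, \Z[x_0, \dots, x_n]$, where $x_j$ has degree $q_j > 0$.
For a non-empty subset $I \subseteq \{0, \dots, n\}$, put
\[
M_I = \Big\{m \in \Z^I : \sum_{j \in I} q_jm_j = 0\Big\}.
\]
Then $\P$ is a complete toric scheme with character lattice
$M = M_{\{0, \dots, n\}}$. Its charts are indexed by the sets $I$.
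The chart on which the $x_j$ with $j \in I$ are invertible has the monoid
$\{m \in M : m_j \ge 0 \mbox{ for } j \notin I\}$, whose group of units is $M_I$.

\begin{lem}\label{lem:WPS}
The spectrum $\bP(\P)$ is a wedge of $n+1$ copies of the sphere spectrum.
\end{lem}
\begin{proof}
The spectrum $\bP(\P) = \lim_I \Sigma^\infty_+K(M_I, 1)$ is finite, and there is a
spectral sequence
\[
{\textstyle \lim^s_I \bigwedge^t} M_I \Rightarrow H_{t-s}(\bP(\P)).
\]
It suffices to show that $\lim^s_I\bigwedge^tM_I$ is $\Z$ for $0 \le s = t \le n$ and
is zero otherwise. These groups are finitely generated, so we may localize at a
prime $\ell$. We may assume that $q_n$ has the smallest $\ell$-adic valuation among
the weights. We argue by induction on $n$, the case $n = 0$ being clear.

The derived limit maps to the derived limit over the sets $I$ which do not contain
$n$. The fiber of this map is the total fiber of the cube
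$J \mapsto \bigwedge^tM_{J \cup \{n\}}$, where $J \subseteq \{0, \dots, n-1\}$.
By the choice of $q_n$, forgetting the last coordinate identifies
$M_{J \cup \{n\}} \otimes \Z_{(\ell)}$ with $\Z_{(\ell)}^J$, naturally in $J$.
So the cube is a direct sum, over the sets $J_0$ with $t$ elements, of the cubes
with value $\Z_{(\ell)}$ at $J \supseteq J_0$ and zero elsewhere.
The total fiber of such a cube vanishes unless $J_0 = \{0, \dots, n-1\}$.
In that case, $t = n$ and it is $\Z_{(\ell)}$ in cohomological degree $n$.
This completes the induction.
\end{proof}

\vskip .3cm

\noindent{\bf Proof of Theorem~\ref{thm:main-3}:}
The decomposition of $K_i(\P_R)$ follows from Theorem~\ref{thm:main-1} and
Lemma~\ref{lem:WPS}. The remaining assertions are
Proposition~\ref{prop:complete} and Corollary~\ref{cor:complete}.
\hfill$\square$

\begin{exm}\label{exm:K1}
We illustrate \eqref{eqn:main-2*} in the lowest degree. Suppose that only
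maximal cones of the fan of $\P$ are singular, so that $\bD$ is the wedge of the
spectra $\Sigma^\infty D(A_\sigma)$ over these cones. Only weights
$m \in \Int A_\sigma$ contribute. The space $D(A_\sigma)_m$ is connected, and its
first homology group is
\[
Q_{\sigma, m} = M/\langle a \in A_\sigma : m - a \in A_\sigma\rangle.
\]
The map $\psi: Q_{\sigma, m} \to Q_{\sigma, pm}$ is induced by the identity of $M$.
If $k$ is perfect of characteristic $p$, we conclude that $K_i(\P_k) = 0$ for
$i < 0$, that $K_0(\P_k) \cong \Z^{n+1}$ and that
\[
K_1(\P_k) \cong (k^\times)^{n+1} \oplus {\rm coker}\Big(V - \psi:
\bigoplus_{\sigma, m} W \otimes Q_{\sigma, m} \to
\bigoplus_{\sigma, m} W \otimes Q_{\sigma, m}\Big).
\]

For $\P(1,1,r)$ with $r \ge 2$, the only singular chart has the monoid
$\{(i,j) \in \N^2 : r \mid i+j\}$. For each of the $r-1$ interior weights with
$i + j = r$, we have $Q_{\sigma, m} \cong \Z$. Every other interior weight dominates
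two consecutive elements $(i, r-i)$ and $(i+1, r-i-1)$, and these generate $M$.
Hence $K_1(\P(1,1,r)_k) \cong (k^\times)^3 \oplus k^{r-1}$.
\end{exm}

\end{document}
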